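\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N_1}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\RR}{\mathcal R}
\newcommand{\Dd}{\mathcal D}
\newcommand{\g}{\mathbf g}
\newcommand{\D}{\mathbf D}
\newcommand{\Rm}{\mathbf R}
\newcommand{\Lb}{\underline L}
\newcommand{\chib}{\underline\chi}
\newcommand{\chih}{\widehat\chi}
\newcommand{\chibh}{\widehat{\underline\chi}}
\newcommand{\etab}{\underline\eta}
\newcommand{\betab}{\underline\beta}
\newcommand{\betabc}{\check{\underline\beta}}
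\newcommand{\rhoc}{\check\rho}
\newcommand{\sigmac}{\check\sigma}
\newcommand{\rhom}{\overline{\check\rho}}
\newcommand{\ab}{\underline a}
\newcommand{\Om}{\Omega}
\newcommand{\Ups}{\Upsilon}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\dual}{{}^{*}}
\newcommand{\hot}{\widehat\otimes}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Curl}{curl}

\begin{document}

\title[The canonical foliation by elementary methods]{The canonical foliation on null hypersurfaces with bounded $L^2$ curvature flux, by elementary methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Czimek and Graf proved that a null hypersurface with small $L^2$ curvature flux in a vacuum spacetime carries a canonical foliation, whose null expansions are bounded and whose connection coefficients are controlled in $H^1$. We give a short proof of their theorem, with the same hypotheses and conclusions, that uses no Littlewood--Paley theory and no estimate in Besov spaces. The critical estimate, an $L^2$ bound along each null generator, comes from a weighted integration by parts and Hardy's inequality. Existence and smoothness come from an ordinary differential equation in a single Banach space.
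\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Einstein vacuum equations and bounded $L^2$ curvature}
We consider Lorentzian $4$-manifolds $(\mathcal M,\g)$ with
\[
\mathbf{Ric}=0 .
\]
By the bounded $L^2$ curvature theorem of Klainerman, Rodnianski and Szeftel \cite{KRS}, the local evolution of spacelike data for this equation is governed by the $L^2$ norm of the curvature. Czimek and Graf \cite{CG2} extended that theorem to data given partly on a null hypersurface $\HH$. Their argument needs a foliation of $\HH$ by spheres whose two null second fundamental forms, $\chi$ along $\HH$ and $\chib$ transverse to it, are both controlled by the $L^2$ curvature flux through $\HH$.

\subsection{Regularity of foliations on $\HH$}
Let $\HH$ emanate from a spacelike sphere $S$. The simplest foliation is the geodesic one, by level sets of an affine parameter $s$. We mark its quantities with a prime.

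\begin{theorem}[Control of the geodesic foliation, rough version, \cite{KR1}]\label{thm:KR}
If the data on $S$ are close to those of the unit sphere in Minkowski space and the curvature flux is small, then $\tr\chi'-2/s$ is small in $L^\infty(\HH)$. The shear $\chih'$ and the torsion $\zeta'$ are small in $H^1(\HH)$, and in $L^2$ along every generator.
\end{theorem}

The proof rests on the geometric Littlewood--Paley theory and the sharp trace theorems of \cite{KR2,KR3}; see \cite{Wang,AS} for extensions. Shao \cite{Shao} simplified these tools considerably, using parallel frames to reduce them to Besov estimates in Euclidean space.

Theorem \ref{thm:KR} gives no $H^1$ bound for $\chib'$, because the source in the transport equation for $\tr\chib'$ is as rough as the curvature.

\subsection{The canonical foliation and a first version of the theorem}
The canonical foliation of Klainerman and Nicol\`o \cite{KN,Nic} is designed so that this source is replaced by its mean over each leaf (see Definition \ref{def:can}). It is constructed under stronger bounds on the curvature in \cite{Nic,Sauter,LZ,Graf}. At the level of $L^2$ curvature the result is the following; Theorem \ref{thm:main} is the precise statement.

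\begin{theorem}[Existence and control of the canonical foliation, version 1, \cite{CG}]\label{thm:rough}
Suppose that the geodesic foliation is smooth for $1\le s\le 5/2$. Suppose that the data on $S$, the curvature flux and the norms in Theorem \ref{thm:KR} have size at most $\eps\ll1$. Then the canonical foliation $(S_v)$ exists and is smooth for $1\le v\le2$. The quantities $\tr\chi-2/v$ and $\tr\chib+2/v$ are $O(\eps)$ in $L^\infty(\HH)$, and all connection coefficients are within $O(\eps)$ of their Minkowski values in $H^1(\HH)$.
\end{theorem}

The only earlier proof known to us is that of \cite{CG}, which relies on the Besov calculus of \cite{Shao}. The proof below uses the standard structure equations and textbook analysis.

\medskip\noindent\textbf{Remarks.}
\begin{enumerate}
\item The main difficulty is to bound the connection coefficient $\etab$ in $L^2$ along each generator. In \cite{CG} this is deduced from the sharp trace theorem of \cite{Shao}. We prove the required inequality directly (Lemma \ref{lem:trace}). The starting point is the flat-space argument indicated by Klainerman and Rodnianski after Proposition 1.1 of \cite{KR3}. If $\partial_xF=\partial_vP$ with $F,P\in H^1$, then up to boundary terms
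\[
\partial_x^2\int F^2\,dv=2\int(\partial_xF\,\partial_vP-\partial_vF\,\partial_xP)\,dv\in L^1(\mathbb R^2),
\]
and $W^{2,1}(\mathbb R^2)\subset L^\infty$. We carry this out covariantly, with a weight that removes the boundary terms.
\item Two observations make that possible on $\HH$. First, the Christoffel symbols, which are only in $L^2$ and obstruct a reduction to Euclidean estimates in coordinates \cite[Section 1.3]{Shao}, multiply only the tensor being estimated, so they can be absorbed. Second, the error terms in the equation for $\nabla\etab$ lie in the subcritical space $L^4_xL^2_v$. Lemma \ref{lem:trace} does not cover the critical Besov errors allowed in \cite{Shao}, and we do not need them.
\item The remaining calculus consists of scalar Sobolev inequalities and the integral identities for Hodge systems. We estimate the derivative of the lapse along $\HH$ from the weak form of its equation, so no commutation with the Laplacian is needed.
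\item Writing the leaves as graphs, as in \cite{Nic,Sauter,CG}, we solve an ordinary differential equation in $W^{2,4}(S)$. Smoothness follows from smooth dependence on a rotation parameter, a device that goes back to Ebin and Marsden \cite{EM} and Angenent \cite{Ang}. This replaces the iteration scheme and all higher order estimates of \cite{CG}.
\item We keep from \cite{CG} the bootstrap strategy, the comparison with the geodesic foliation, the transport and Hodge systems of Section \ref{sec:low}, the potentials $\phi,\psi$ of Lemma \ref{lem:etab}, and the construction in Section \ref{sec:Psi}. The renormalisation of the curvature comes from \cite{KR1}. The use of the divergence structure of the Gauss curvature in Lemma \ref{lem:hodge} is due to Shao \cite{Shao}. All of these steps are proved again here.
\end{enumerate}

\section{Geometric setup and main result}

\subsection{Foliations on null hypersurfaces}
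Let $(\mathcal M,\g)$ be a smooth vacuum spacetime with connection $\D$ and curvature $\Rm$. Fix a geodesic generator $L$ of $\HH$, and define $s$ by $Ls=1$ and $s|_S=1$. We assume that the flow of $L$ identifies $\HH$ smoothly with $[1,5/2]\times S$.

A \emph{foliation} consists of the level sets $S_v$ of a function $v$ with $v|_S=1$ and positive \emph{null lapse} $\Om:=Lv$. We write $\gamma,\omega,\nabla,K$ for the metric, area form, connection and Gauss curvature of $S_v$, and $\overline h$ for the mean of a function $h$ over $S_v$. The projection of $\D_L$ to $S_v$ is $\nabla_L$; it annihilates $\gamma$ and $\omega$. Let $\Lb$ be the null normal of $S_v$ with $\g(L,\Lb)=-2$. For $X,Y$ tangent to $S_v$, set
\begin{gather*}
\chi(X,Y)=\g(\D_XL,Y),\qquad \chib(X,Y)=\g(\D_X\Lb,Y),\\
\zeta(X)=\tfrac12\g(\D_XL,\Lb),\qquad \etab(X)=\tfrac12\g(\D_L\Lb,X),\\
\alpha(X,Y)=\Rm(L,X,L,Y),\qquad \beta(X)=\tfrac12\Rm(X,L,\Lb,L),\qquad \betab(X)=\tfrac12\Rm(X,\Lb,\Lb,L),\\
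\rho=\tfrac14\Rm(\Lb,L,\Lb,L),\qquad \sigma=\tfrac14\dual\Rm(\Lb,L,\Lb,L).
\end{gather*}
We write $R=(\alpha,\beta,\rho,\sigma,\betab)$, and a hat denotes the tracefree part. For a $1$-form $\xi$,
\[
\dual\xi_A=\omega_{AB}\xi^B,\qquad \Curl\xi=\omega^{AB}\nabla_A\xi_B,\qquad (\nabla\hot\xi)_{AB}=\nabla_A\xi_B+\nabla_B\xi_A-(\Div\xi)\gamma_{AB}.
\]
The product $\xi\hot\xi$ is defined likewise, and $\chih\wedge\chibh=\omega^{AB}\chih_{AC}\chibh_B{}^{C}$.

We use coordinates $(v,x)$, where $x\in S$ is constant along generators, and put
\[
T:=\partial_v=\Om^{-1}L,\qquad k:=\Om^{-1}\chi .
\]
Since $[L,\partial_i]=-(\partial_i\log\Om)L$, the definitions give
\begin{equation}\label{eq:etab}
\etab=-\zeta-\nabla\log\Om .
\end{equation}
Moreover $\nabla_T\partial_i=k_i^j\partial_j$, and the metric and its Christoffel symbols satisfy
\begin{equation}\label{eq:var}
\partial_v\gamma_{ij}=2k_{ij},\qquad \partial_v\Gamma^l_{ij}=\nabla_ik^l_j+\nabla_jk^l_i-\nabla^lk_{ij}.
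\end{equation}
Hence $[\nabla_T,\nabla_{\partial_i}]\partial_j=(\nabla_jk_i^l-\nabla^lk_{ij})\partial_l$. So for every $S_v$-tangent tensor $F$,
\begin{equation}\label{eq:comm}
\big|[\nabla_T,\nabla_{\partial_i}]F\big|\les|\partial_i||\nabla k||F|,\qquad
\nabla_T\nabla F=\nabla\nabla_TF-k\cdot\nabla F+O(|\nabla k||F|).
\end{equation}
The last term is absent when $F$ is a scalar.

\subsection{Null structure equations and Bianchi identities}
Define the renormalised curvature components and the mass aspect function by
\[
\rhoc=\rho-\tfrac12\chih\cdot\chibh,\qquad \sigmac=\sigma-\tfrac12\chih\wedge\chibh,\qquad \betabc=\betab+2\chibh\cdot\zeta,\qquad \mu=-\rhoc-\Div\zeta .
\]
The following equations hold for every foliation; see \cite[Chapter 7]{CK}.
\begin{align}
L\tr\chi&=-\tfrac12(\tr\chi)^2-|\chih|^2,\label{eq:trchi}\\
\nabla_L\chih&=-\tr\chi\,\chih-\alpha,\label{eq:chih}\\
L\tr\chib&=-\tfrac12\tr\chi\tr\chib+2\Div\etab+2\rhoc+2|\etab|^2,\label{eq:trchib0}\\
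\nabla_L\chibh&=\nabla\hot\etab-\tfrac12\tr\chi\,\chibh-\tfrac12\tr\chib\,\chih+\etab\hot\etab,\label{eq:chibh}\\
\nabla_L\zeta&=\chi\cdot(\etab-\zeta)-\beta,\label{eq:zeta}\\
\Curl\zeta&=-\Curl\etab=\sigmac,\label{eq:curl}\\
\Div\chih&=\tfrac12\nabla\tr\chi+\tfrac12\tr\chi\,\zeta-\chih\cdot\zeta-\beta,\label{eq:cod}\\
\Div\chibh&=\tfrac12\nabla\tr\chib-\tfrac12\tr\chib\,\zeta+\chibh\cdot\zeta+\betab,\label{eq:codb}\\
K&=-\tfrac14\tr\chi\tr\chib-\rhoc,\label{eq:gauss}\\
L\rho&=\Div\beta-\tfrac32\tr\chi\,\rho-\tfrac12\chibh\cdot\alpha+(\zeta+2\etab)\cdot\beta,\label{eq:rho}\\
\nabla_L\betab&=-\nabla\rho+\dual\nabla\sigma-\tr\chi\,\betab+2\chibh\cdot\beta-3\rho\,\etab+3\sigma\,\dual\etab.\label{eq:betab}
\end{align}

\subsection{The canonical foliation}
\begin{definition}\label{def:can}
A foliation is \emph{canonical} if on each leaf
\begin{equation}\label{eq:can}
\Delta\log\Om=-\Div\zeta+\rhoc-\rhom,\qquad \int_{S_v}\log\Om=0 .
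\end{equation}
\end{definition}
Unprimed quantities will refer to this foliation. By \eqref{eq:etab}, the definition of $\mu$ and \eqref{eq:trchib0},
\begin{align}
\Div\etab&=-\rhoc+\rhom,\label{eq:divetab}\\
\Delta\log\Om&=-2\Div\zeta-\mu+\overline\mu,\label{eq:lapse}\\
L\tr\chib&=-\tfrac12\tr\chi\tr\chib+2\rhom+2|\etab|^2.\label{eq:trchib}
\end{align}

\subsection{Comparison of foliations}
Let $\Ups:=\nabla s$. At each point of $\HH$, the map $X\mapsto X-\Ups(X)L$ is an isometry from the tangent plane of $S_v$ to that of the geodesic leaf. We use it to identify tensors on the two planes. Regarding $\Ups$ as a vector tangent to the geodesic leaf, and using $\D_LL=0$, we find
\begin{equation}\label{eq:compare}
\Lb=\Lb'+2\Ups+|\Ups|^2L,\qquad \chi=\chi',\qquad \zeta=\zeta'+\chi\cdot\Ups .
\end{equation}
Every component of $R$ has $L$ among its arguments. In vacuum, the components of $\Rm$ and $\dual\Rm$ in a geodesic null frame with one argument equal to $L$ are linear combinations of those of $R'$. Therefore
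\begin{equation}\label{eq:compareR}
|R|\les|R'|\qquad\text{wherever }|\Ups|\le1 .
\end{equation}
Finally, $Ts=\Om^{-1}$. Together with \eqref{eq:comm}, \eqref{eq:etab} and \eqref{eq:compare}, this gives
\begin{equation}\label{eq:Ups}
\nabla_L\Ups=-\nabla\log\Om-\chi\cdot\Ups=\etab+\zeta',\qquad \Ups|_{S_1}=0 .
\end{equation}

\subsection{Norms and weak regularity}
On the region $1\le v\le v^*$ we use the mixed norms $L^p_vL^q_x$ and $L^q_xL^p_v$, the right-hand norm being taken first. In the former the measure in $x$ is that of $S_v$, and in the latter that of $S_1=S$. We abbreviate the $L^p_vL^p_x$ norm to $\norm{\cdot}_p$. The norm of a list is the sum of the norms of its entries.

On tensors on $S$, let $\Lambda=(1-\Delta)^{1/2}$ and $\norm{F}_{H^{t}(S)}=\norm{\Lambda^tF}_{L^2(S)}$. Set
\[
\NN(F)=\norm{F}_{H^{1/2}(S)}+\norm{(F,\nabla F,\nabla_LF)}_2 .
\]
The theorem of \cite{CG} also mentions the Besov norm
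\[
\norm{F}_{B^0}=\norm{\Pi_{<0}F}_{L^2(S)}+\sum_{j\ge0}\norm{\Pi_jF}_{L^2(S)},
\]
where $1=\Pi_{<0}+\sum_{j\geq 0}\Pi_j$ is a smooth dyadic spectral decomposition for $-\Delta$. All we need about it is the triangle inequality $\norm{F}_{L^2(S)}\le\norm{F}_{B^0}$.

For the geodesic foliation on $1\le s\le5/2$, put $\RR'=\norm{R'}_2$ and
\begin{align*}
\II'={}&\norm{(\tr\chi'-2,\tr\chib'+2)}_{L^\infty(S)}+\norm{(\nabla\tr\chi',\mu')}_{B^0}\\
&+\norm{\nabla\tr\chib'}_{L^2(S)}+\norm{(\zeta',\chih',\chibh')}_{H^{1/2}(S)},\\
\OO'={}&\norm{\tr\chi'-\tfrac2s}_\infty+\norm{(\chih',\zeta')}_{L^\infty_xL^2_s}+\NN(\tr\chi'-\tfrac2s,\chih',\zeta').
\end{align*}
For the canonical foliation, let $\II$ be the expression $\II'$ without primes, plus
\[
\norm{(\nabla\log\Om,\etab)}_{H^{1/2}(S)}+\norm{(\log\Om,\mu)}_{L^2(S)}+\norm{\Om-1}_{L^\infty(S)} .
\]
On $1\le v\le v^*$, put $\RR(v^*)=\norm{R}_2$ and
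\begin{align*}
\OO(v^*)={}&\NN\big(\tr\chi-\tfrac2v,\ \tr\chib+\tfrac2v,\ \chih,\ \chibh,\ \zeta,\ \etab,\ \nabla\log\Om\big)\\
&+\norm{(\Om-1,\ \tr\chi-\tfrac2v,\ \tr\chib+\tfrac2v)}_\infty+\norm{L\log\Om}_{L^2_vL^4_x}\\
&+\norm{(\chih,\zeta,\etab)}_{L^\infty_xL^2_v}+\norm{(\nabla\tr\chi,\nabla\tr\chib,\mu)}_{L^2_xL^\infty_v}.
\end{align*}

\begin{definition}[Weak regularity, \cite{Shao,CG}]\label{def:weak}
The sphere $S$ is \emph{weakly regular} with constants $N,c$ if it is covered by $N$ charts, with a partition of unity $(\vartheta_n)$ compactly supported in them, such that in each chart
\begin{equation}\label{eq:weak}
c^{-1}\le(\gamma_{ij})\le c,\qquad c^{-1}\le\sqrt{\det\gamma}\le c,\qquad |\partial_i\vartheta_n|\le c,\qquad \norm{\nabla\partial_i}_{L^2}\le c .
\end{equation}
One also requires bounds by $c$ on $\partial^2\vartheta_n$, on the derivatives of auxiliary cutoffs, and on $\norm{\nabla e_A}_{L^4}$ for some orthonormal frame in each chart. We use only \eqref{eq:weak}.

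A foliation is \emph{uniformly weakly regular} with constants $N,C$ if $S_1$ is weakly regular with these constants, if
\[
\norm{\Om-1}_\infty\le\tfrac1{10},\qquad \norm{\tr\chi}_\infty+\norm{\chih}_{L^\infty_xL^2_v}+\NN(\chi,\Om)\le C,
\]
and if there is a tensor $\Psi$ with
\begin{equation}\label{eq:Psi}
\nabla_L\Psi_{ABC}=\Om(\nabla_Ak_{BC}-\nabla_Ck_{BA}),\qquad \norm{\Psi}_{L^4_xL^\infty_v}\le C .
\end{equation}
\end{definition}

\subsection{Main result}
\begin{theorem}[Existence and control of the canonical foliation, version 2]\label{thm:main}
Given $N,c$, there is $\eps_0>0$ with the following property. Let the geodesic foliation of $\HH$ be smooth for $1\le s\le5/2$, let $S$ be weakly regular with constants $N,c$, and suppose that for some $0<\eps<\eps_0$,
\begin{equation}\label{eq:hyp}
\II'+\RR'+\OO'\le\eps .
\end{equation}
\begin{enumerate}
\item \textbf{Existence.} The canonical foliation with $S_1=S$ exists for $1\le v\le2$, and $\norm{\Om-1}_\infty+\norm{\Ups}_\infty\les\eps$.
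\item \textbf{$L^2$-regularity.} It is uniformly weakly regular with constants $N$ and $C(N,c)$, and $\II+\RR(2)+\OO(2)\les\eps$.
\item \textbf{Smoothness.} It is smooth on the closed range $1\le v\le2$.
\end{enumerate}
\end{theorem}

\noindent\textbf{Remarks.}
\begin{enumerate}
\item This is the main theorem of \cite{CG}. As in the proof given there, $\eps_0$ and the implicit constants depend on $N,c$ and on nothing else. The same holds for all constants below, except in Section \ref{sec:ode}.
\item The $\NN$ part of $\OO'$ is never used.
\item As noted in \cite{CG}, Theorem \ref{thm:KR} allows one to remove $\OO'$ from \eqref{eq:hyp}. We neither use nor reprove Theorem \ref{thm:KR}.
\end{enumerate}

\subsection{Proof of Theorem \ref{thm:main}. The bootstrap argument}
Assume the hypotheses of the theorem with $\eps_0$ small, and put $\delta(v^*):=\OO(v^*)+\norm{\Ups}_\infty$. We need three propositions.

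\begin{proposition}[Local existence and continuation]\label{prop:ode}
A smooth canonical foliation exists on $[1,v^*]$ for some $v^*>1$, and it is unique. If it exists on $[1,V)$ with $s\le9/4$, $|\log\Om|\le1$ and $|\Ups|\le1$, then it extends smoothly beyond $V$.
\end{proposition}

\begin{proposition}[Bounds on $S_1$]\label{prop:init}
We have $\II\les\eps$ and $\lim_{v^*\to1}\delta(v^*)\les\eps$.
\end{proposition}

\begin{proposition}[Low regularity estimates]\label{prop:low}
Let $1<v^*\le2$. Suppose that the canonical foliation is smooth on $[1,v^*]$ and that
\begin{equation}\label{eq:BA}
\delta(v^*)\le\sqrt\eps .
\end{equation}
Then $\delta(v^*)+\RR(v^*)\les\eps$, and the foliation is uniformly weakly regular with constants $N$ and $C(N,c)$.
\end{proposition}

Let $V$ be the supremum of those $v^*\in(1,2]$ that satisfy the hypotheses of Proposition \ref{prop:low}. For a smooth foliation, $\delta$ is continuous and nondecreasing.

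\smallskip\noindent\textbf{Step 1.} By Propositions \ref{prop:ode} and \ref{prop:init}, $V>1$.

\smallskip\noindent\textbf{Step 2.} By Proposition \ref{prop:low}, $\delta\les\eps$ on $(1,V)$. Since $T(s-v)=\Om^{-1}-1$, also $|s-v|\les\eps$ there.

\smallskip\noindent\textbf{Step 3.} By Proposition \ref{prop:ode}, the foliation extends smoothly beyond $V$, and $\delta(V)\les\eps$ by continuity. Thus $\delta(V)<\sqrt\eps$, which forces $V=2$. Proposition \ref{prop:low} with $v^*=2$ and Proposition \ref{prop:init} give the theorem. \qed

\subsection{Organisation of the paper}
Section \ref{sec:calc} proves the calculus inequalities. Section \ref{sec:low} proves Propositions \ref{prop:init} and \ref{prop:low}, and Section \ref{sec:ode} proves Proposition \ref{prop:ode}.

\section{Calculus prerequisites}\label{sec:calc}

In this section we assume \eqref{eq:hyp} and \eqref{eq:BA}. No constant depends on $v^*$. The quantities $\chi,\chib,\zeta,\mu$ depend only on the leaf and on $L$, so on $S_1$ they agree with their primed versions. For this reason the statements about $S_1$ alone need only \eqref{eq:hyp}.

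We write the Gauss equation \eqref{eq:gauss} as
\begin{equation}\label{eq:K}
K=v^{-2}+\Div\zeta+\Theta,\qquad \Theta:=\mu-\tfrac14\tr\chi\tr\chib-v^{-2}.
\end{equation}
On $S_1$, the Gauss--Bonnet theorem gives $4\pi=|S|+O(\eps|S|+\eps|S|^{1/2})$, so $|S|\simeq1$. By \eqref{eq:BA}, $\Om\simeq1$ and $\int|k|\,dv\les1$ along each generator. Hence, by \eqref{eq:var}, the metrics of all leaves are uniformly equivalent to that of $S_1$.

\subsection{Sobolev, Hardy and transport inequalities}
The partition of unity transfers the scalar Sobolev inequalities from $\mathbb R^2$ to each leaf. They extend to tensors because $|\nabla|F||\le|\nabla F|$. Thus, on $S_v$,
\begin{equation}\label{eq:sob}
\norm{F}_{L^4}\les\norm{F}_{H^1},\qquad \norm{F}_{L^\infty}\les\norm{(F,\nabla F)}_{L^4}.
\end{equation}

Every $p\in S$ satisfies $\vartheta_n(p)\ge1/N$ for some $n$. By \eqref{eq:weak}, $p$ is then the centre of a disc $B_p=\{r<r_0\}$ in the $n$-th chart on which $\vartheta_n\ge1/(2N)$. Here $r$ is the coordinate distance to $p$, and $r_0\le 1$ depends only on $N,c$.

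\begin{lemma}\label{lem:sob}
For tensors $F$, points $p\in S$ and $v_0\in[1,v^*]$,
\begin{gather}
\norm{F}_{L^4(S)}\les\norm{F}_{H^{1/2}(S)},\qquad \norm{F}_{L^4_xL^\infty_v}\les\NN(F),\label{eq:L4}\\
\int_1^{v^*}\!\!\int_{B_p}\frac{|F|^2}{r^2+(v-v_0)^2}\,dx\,dv\les\NN(F)^2 .\label{eq:hardy}
\end{gather}
\end{lemma}

\begin{proof}
For $0\le v\le1$, extend the metric independently of $v$ and set $F(v)=e^{-(1-v)\Lambda}F(1)$. By the spectral theorem,
\[
\int_0^1\big(\norm{F}_{H^1(S)}^2+\norm{\partial_vF}_{L^2(S)}^2\big)\,dv\le\norm{F(1)}_{H^{1/2}(S)}^2 .
\]
Hence the scalar $h=|F|$ has norm $\les\NN(F)$ in $H^1([0,v^*]\times S)$. This cylinder has length between $1$ and $2$. After reflecting and cutting off in $v$, we may apply to each $\vartheta_nh$ the inequalities of Hardy and Sobolev in $\mathbb R^3$. The first gives \eqref{eq:hardy}, and the second bounds $h$ in $L^4\cap L^6$. Then
\[
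\int_S\sup_vh^4\les\int_S\int_0^{v^*}\big(h^4+h^3|\partial_vh|\big)\,dv\les\NN(F)^4 .
\]
The same argument on $[0,1]\times S$ gives the first inequality in \eqref{eq:L4}.
\end{proof}

Gr\"onwall's inequality along each generator shows that, for $1\le q\le\infty$,
\begin{equation}\label{eq:transport}
|\nabla_LF|\les|F|+|W|\quad\Longrightarrow\quad \norm{F}_{L^q_xL^\infty_v}\les\norm{F}_{L^q(S)}+\norm{W}_{L^q_xL^1_v}.
\end{equation}

\subsection{Hodge systems}
Let $\Dd\xi=(\Div\xi,\Curl\xi)$. Its adjoint is $\Dd^*(\phi,\psi)=-\nabla\phi+\dual\nabla\psi$. On a sphere, $\Dd$ maps $1$-forms bijectively onto pairs of functions with mean zero, and $\Dd^*$ is a bijection in the other direction. Integration by parts gives the following identities \cite[Section 2.2]{CK}, for $1$-forms $\xi$ and tracefree symmetric $2$-tensors $\Xi$:
\begin{gather}
\int|\nabla\xi|^2+K|\xi|^2=\int|\Dd\xi|^2,\qquad \int|\nabla\Xi|^2+2K|\Xi|^2=2\int|\Div\Xi|^2,\label{eq:id1}\\
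\int|\nabla\phi|^2+|\nabla\psi|^2=\int|\Dd^*(\phi,\psi)|^2 .\label{eq:id2}
\end{gather}

\begin{lemma}\label{lem:hodge}
On each leaf,
\begin{gather}
\norm{\xi}_{H^1}\les\norm{\Dd\xi}_{L^2},\qquad \norm{\Xi}_{H^1}\les\norm{\Div\Xi}_{L^2},\label{eq:hodge}\\
\norm{h-\overline h}_{L^4}\les\norm{\nabla h}_{L^2},\qquad \norm{h-\overline h}_{L^\infty}\les\norm{\nabla h}_{L^4}.\label{eq:poinc}
\end{gather}
On $S_1$, the operators $\xi\mapsto\nabla\Delta^{-1}\Div\xi$ and $\Xi\mapsto(\Dd^*)^{-1}\Div\Xi$ are bounded on $H^{1/2}$.
\end{lemma}

\begin{proof}
By \eqref{eq:K}, \eqref{eq:L4} and \eqref{eq:sob}, every tensor $F$ satisfies
\[
\Big|\int(K-v^{-2})|F|^2\Big|\le2\norm{\zeta}_{L^4}\norm{F}_{L^4}\norm{\nabla F}_{L^2}+\norm{\Theta}_{L^2}\norm{F}_{L^4}^2\les\sqrt\eps\,\norm{F}_{H^1}^2 .
\]
So \eqref{eq:id1} implies \eqref{eq:hodge}. Taking for $\xi$ the gradient of an eigenfunction shows that the first nonzero eigenvalue of $-\Delta$ is $\gtrsim1$. Together with \eqref{eq:sob}, this gives \eqref{eq:poinc}.

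The spaces $H^t(S)$ form the scale of the self-adjoint operator $\Lambda$. By interpolation it suffices to bound the two operators on $H^1$ and on $L^2$. The $H^1$ bounds follow from \eqref{eq:hodge}, \eqref{eq:id2} and \eqref{eq:poinc}. On $L^2$ the first operator is an orthogonal projection. For the second, let $\Phi=(\Dd^*)^{-1}\Div\Xi$ and solve $\Dd\xi=\Phi$. Then
\[
\int|\Phi|^2=\int\xi\cdot\Div\Xi=-\int\nabla\xi\cdot\Xi\les\norm{\Phi}_{L^2}\norm{\Xi}_{L^2}.\qedhere
\]
\end{proof}

\subsection{The trace estimate}
\begin{lemma}\label{lem:trace}
Let $F,P,E$ be smooth $S_v$-tangent tensors with $\nabla F=\nabla_LP+E$. Then
\[
\norm{F}_{L^\infty_xL^2_v}\les\NN(F)+\NN(P)+\norm{E}_{L^4_xL^2_v}.
\]
\end{lemma}

\begin{proof}
Let $M=\norm{F}_{L^\infty_xL^2_v}$, which is finite. Fix $p\in S$ and use polar coordinates $(r,\theta)$ on $B_p$. Choose a cutoff $0\le\kappa(r)\le1$ that equals $1$ for $r\le r_0/2$ and vanishes near $r_0$. Define
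\[
\ell=\min(v-1,v^*-v),\qquad \tau=\sqrt{r^2+\ell^2},\qquad w=\kappa(r)\,\frac{r\ell}{\tau}.
\]
The weight $w$ is Lipschitz on the rectangle $[0,r_0]\times[1,v^*]$ and vanishes on its boundary. From $\partial_r(r\ell/\tau)=\ell^3/\tau^3$ and $\partial_\ell(r\ell/\tau)=r^3/\tau^3$ we obtain, for almost every $v$,
\begin{equation}\label{eq:w}
w_r|_{r=0}=1,\qquad 0\le w\le r,\qquad |w_r|\les1,\qquad |w_v|\les\frac r\tau,\qquad |w_{rr}|\les\frac r{\tau^2}.
\end{equation}

Fix $\theta$. Let $X=\cos\theta\,\partial_1+\sin\theta\,\partial_2$, which equals $\partial_r$ along the ray of angle $\theta$, and let $G=\Om\,X^\flat\otimes F$. The equation for $F$ gives
\begin{equation}\label{eq:G}
G\cdot\nabla_TP=\tfrac12\partial_r|F|^2+O(|F||E|).
\end{equation}
The integral of $\partial_r(w\,G\cdot\nabla_TP)-\partial_v(w\,G\cdot\nabla_XP)$ over the rectangle is zero. That is,
\[
\iint\big(w_r\,G\cdot\nabla_TP-w_v\,G\cdot\nabla_XP+wJ\big)\,dr\,dv=0,
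\]
where
\[
J=\nabla_XG\cdot\nabla_TP-\nabla_TG\cdot\nabla_XP+G\cdot[\nabla_X,\nabla_T]P .
\]
Insert \eqref{eq:G} in the first term, and use
\[
\int_0^{r_0}w_r\,\partial_r|F|^2\,dr=-|F(v,p)|^2-\int_0^{r_0}w_{rr}|F|^2\,dr .
\]
Now average over $\theta$. Since $dr\,d\theta=dx/r$, the bounds \eqref{eq:w} yield
\begin{equation}\label{eq:main}
\int_1^{v^*}|F(v,p)|^2\,dv\les\int_1^{v^*}\!\!\int_{B_p}\Big(\frac{|F|^2}{\tau^2}+\frac{|F|}\tau|\nabla P|+\frac{|F||E|}r+|J|\Big)\,dx\,dv .
\end{equation}

By \eqref{eq:hardy} with $v_0=1$ and $v_0=v^*$, the first two terms contribute $\les\NN(F)^2+\NN(F)\NN(P)$. Since $1/r\in L^{4/3}(B_p)$, the third contributes $\les M\norm{E}_{L^4_xL^2_v}$.

For the last term, let $m=|k|+|\nabla\log\Om|+|L\log\Om|$. We have $|\nabla_XX|\les|\Gamma|$ and $\nabla_TX=k\cdot X$, so by \eqref{eq:comm}
\[
|J|\les\big(|\nabla F|+|\nabla_LF|+m|F|+|\Gamma||F|\big)\big(|\nabla P|+|\nabla_LP|\big)+|\nabla k||F||P| .
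\]
By \eqref{eq:BA} and \eqref{eq:L4}, $\norm{m}_{L^2_vL^4_x}+\norm{\nabla k}_2\les1$. Then \eqref{eq:var} and \eqref{eq:weak} give $\norm{\Gamma}_{L^2_xL^\infty_v}\les1$ on $B_p$. With \eqref{eq:L4}, it follows that
\[
\norm{mF}_2\les\NN(F),\qquad \norm{\,|\Gamma|F}_2\les M,\qquad \norm{\,|F||P|\,}_2\les\NN(F)\NN(P).
\]
So $J$ contributes $\les(\NN(F)+M)\NN(P)$. Taking the supremum over $p$ in \eqref{eq:main}, we get
\[
M^2\les\NN(F)^2+\big(\NN(F)+M\big)\big(\NN(P)+\norm{E}_{L^4_xL^2_v}\big).
\]
Young's inequality completes the proof.
\end{proof}

\section{Low regularity estimates}\label{sec:low}

\subsection{Bounds on $S_1$. Proof of Proposition \ref{prop:init}}
The terms of $\II$ that involve $\chi,\chib,\zeta,\mu$ are bounded by $\II'$. By \eqref{eq:lapse},
\[
\nabla\log\Om=-2\nabla\Delta^{-1}\Div\zeta-\nabla\Delta^{-1}(\mu-\overline\mu).
\]
By Lemma \ref{lem:hodge}, the first term is $O(\eps)$ in $H^{1/2}(S)$ and the second is $O(\eps)$ in $H^1(S)$. Then \eqref{eq:etab} bounds $\etab$ in $H^{1/2}(S)$, while \eqref{eq:poinc} and \eqref{eq:L4} bound $\log\Om$ in $L^\infty(S)$. So $\II\les\eps$.

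As $v^*\to1$, the terms of $\delta(v^*)$ that contain an integral in $v$ tend to zero, and so does $\norm{\Ups}_\infty$. The other terms tend to norms on $S$ that are $\les\II$. Here we bound $\tr\chi-2$ and $\tr\chib+2$ in $H^{1/2}(S)$ by their $H^1(S)$ norms. \qed

\medskip
The rest of this section proves Proposition \ref{prop:low}. We have just seen that the $H^{1/2}(S)$ terms in $\OO$ are $O(\eps)$, and we use this without further comment.

\subsection{Curvature components and error terms}
By \eqref{eq:BA}, $\Om\simeq1$ and $|\tr\chi|+|\tr\chib|\les1$. Along generators $dv=\Om\,ds$, and the two foliations have the same area form at each point. Hence \eqref{eq:compareR} gives $\norm{R}_2\les\eps$. Set
\[
a=|\chih|+|\zeta|+|\etab|,\qquad \ab=a+|\chibh|,\qquad b=|R|+|\rhom|+|\nabla(\chi,\chib,\zeta,\etab)|+\ab+\ab^2 .
\]
By \eqref{eq:BA} and \eqref{eq:L4}, $\norm{a}_{L^\infty_xL^2_v}+\norm{\ab}_{L^4_xL^\infty_v}\les\sqrt\eps$. In particular $\norm{\ab^2}_2\les\eps$, and therefore
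\begin{equation}\label{eq:R}
\norm{(R,\rhoc,\rhom,\sigmac,\betabc)}_2\les\eps,\qquad \norm{b}_2\les\sqrt\eps .
\end{equation}
H\"older's inequality now bounds the nonlinear terms that we shall meet:
\begin{equation}\label{eq:err}
\norm{ab}_{L^2_xL^1_v}+\norm{ab}_{L^2_vL^{4/3}_x}+\norm{\ab^2}_2+\norm{a\ab}_{L^4_xL^2_v}+\norm{a^2}_{L^\infty_xL^1_v}\les\eps .
\end{equation}
Note also that $|\nabla\log\Om|\le a$, $|\nabla k|\les b$ and $k=\frac12(\tr k)\gamma+O(a)$.

We have no bound for $\chibh$ in $L^\infty_xL^2_v$, so we must remove its products with curvature from the Bianchi identities. The term $\chibh\cdot\alpha$ in \eqref{eq:rho} cancels when we pass to $\rhoc$, by \eqref{eq:chih}. The term $\chibh\cdot\beta$ in \eqref{eq:betab} cancels when we pass to $\betabc$, by \eqref{eq:zeta}. Since $|\nabla_L\chibh|\les b$ by \eqref{eq:chibh}, what remains is
\begin{align}
L\rhoc&=\Div\beta-\tfrac32\tr\chi\,\rhoc+O(ab),\label{eq:rhoc}\\
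\nabla_L\betabc&=-\nabla\rho+\dual\nabla\sigma+O(|R|+ab).\label{eq:betabc}
\end{align}

\subsection{Improved estimates for the connection coefficients and the lapse}
\begin{lemma}\label{lem:mu}
We have $\norm{\mu}_{L^2_xL^\infty_v}+\norm{T\mu}_{L^2_vL^{4/3}_x}+\norm{(\zeta,\etab,\nabla\log\Om)}_{L^2_vH^1_x}\les\eps$.
\end{lemma}

\begin{proof}
By \eqref{eq:zeta}, $\nabla_T\zeta=k\cdot(\etab-\zeta)-\Om^{-1}\beta$. So \eqref{eq:comm} gives
\[
T\Div\zeta=-\Om^{-1}\Div\beta+\tfrac12\tr k\,\Div(\etab-2\zeta)+O(ab).
\]
When we add \eqref{eq:rhoc}, divided by $\Om$, the term $\Div\beta$ cancels. Using \eqref{eq:divetab} and $\Div\zeta=-\mu-\rhoc$, we obtain
\[
T\mu=-\tr k\,\big(\mu-\rhoc+\tfrac12\rhom\big)+O(ab).
\]
The bounds for $\mu$ and $T\mu$ follow from \eqref{eq:transport}, \eqref{eq:R} and \eqref{eq:err}. Next apply \eqref{eq:hodge} to
\[
\Dd\zeta=(-\mu-\rhoc,\ \sigmac),\qquad \Dd\etab=(-\rhoc+\rhom,\ -\sigmac),
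\]
and use \eqref{eq:etab} for $\nabla\log\Om$.
\end{proof}

\begin{lemma}\label{lem:chi}
We have $\norm{(\nabla\tr\chi,\nabla\tr\chib)}_{L^2_xL^\infty_v}+\NN(\chih,\chibh,\zeta)\les\eps$.
\end{lemma}

\begin{proof}
Let $Z=(\nabla\tr\chi,\nabla\tr\chib)$. Divide \eqref{eq:trchi} and \eqref{eq:trchib} by $\Om$ and differentiate. Since $\nabla\rhom=0$, no derivative of curvature appears, and \eqref{eq:comm} gives
\[
|\nabla_TZ|\les|Z|+|\nabla\log\Om|+ab .
\]
Thus $\norm{Z}_{L^2_xL^\infty_v}\les\eps$ by \eqref{eq:transport} and Lemma \ref{lem:mu}. The Codazzi equations \eqref{eq:cod} and \eqref{eq:codb} give
\[
|\Div\chih|+|\Div\chibh|\les|Z|+|\zeta|+|R|+\ab^2 ,
\]
so $\norm{(\chih,\chibh)}_{L^2_vH^1_x}\les\eps$ by \eqref{eq:hodge}. The right-hand sides of \eqref{eq:chih}, \eqref{eq:chibh} and \eqref{eq:zeta} are now $O(\eps)$ in $L^2$.
\end{proof}

\begin{lemma}\label{lem:lapse}
We have $\norm{L\log\Om}_{L^2_vL^4_x}+\NN(\nabla\log\Om,\etab)+\norm{\Om-1}_\infty\les\eps$.
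\end{lemma}

\begin{proof}
Let $u=\log\Om$. For every function $\varphi$ of $x$ alone, \eqref{eq:lapse} says that
\[
\int_{S_v}(\nabla u+2\zeta)\cdot\nabla\varphi=\int_{S_v}(\mu-\overline\mu)\varphi .
\]
Differentiate this in $v$, using $\nabla_T\nabla u=\nabla Tu-k\cdot\nabla u$, $\nabla_T\nabla\varphi=-k\cdot\nabla\varphi$ and \eqref{eq:var}. On a given leaf, then choose $\varphi=Tu-\overline{Tu}$. The term containing $T\overline\mu$ drops out because $\varphi$ has mean zero, and we get
\[
\int_{S_v}|\nabla Tu|^2\les\int_{S_v}\big(|\nabla_L\zeta|+|\zeta|+|\nabla u|+a^2\big)|\nabla\varphi|+\big(|T\mu|+|\mu-\overline\mu|\big)|\varphi| .
\]
By \eqref{eq:poinc}, $\norm{\varphi}_{L^4}\les\norm{\nabla Tu}_{L^2}$. Lemmas \ref{lem:mu} and \ref{lem:chi} therefore give $\norm{\nabla Tu}_2\les\eps$.

Differentiating $\int_{S_v}u=0$ gives $\overline{Tu}=-\overline{u\tr k}$, so $|\overline{Tu}|\les\norm{\nabla u}_{L^2(S_v)}$. Hence $\norm{Tu}_{L^2_vL^4_x}\les\eps$. The formula for $\nabla_T\nabla u$ gives $\NN(\nabla u)\les\eps$, and then $\NN(\etab)\les\eps$ by \eqref{eq:etab}. Finally, $\norm{u}_\infty\les\norm{\nabla u}_{L^\infty_vL^4_x}\les\eps$ by \eqref{eq:poinc} and \eqref{eq:L4}.
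\end{proof}

\begin{lemma}\label{lem:tr}
The functions $\tr\chi-2/v$ and $\tr\chib+2/v$ are $O(\eps)$ in $L^\infty$ and in $\NN$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:lapse}, $|s-v|\les\eps$. Since $\tr\chi=\tr\chi'$, \eqref{eq:hyp} gives $|\tr\chi-2/v|\les\eps$. Put $y=\tr\chib+2/v$. As $Lv=\Om=1+O(\eps)$, equations \eqref{eq:trchi} and \eqref{eq:trchib} give
\[
|L(\tr\chi-\tfrac2v)|\les\eps+a^2,\qquad |Ly|\les|y|+\eps+|\rhom|+a^2 .
\]
The function $\rhom$ depends only on $v$, so it is $O(\eps)$ in $L^\infty_xL^2_v$ by \eqref{eq:R}. Thus $\norm{y}_\infty\les\eps$ by \eqref{eq:transport} and \eqref{eq:err}. The two displayed inequalities then bound the $L$-derivatives in $L^2$, and Lemma \ref{lem:chi} bounds the gradients.
\end{proof}

\subsection{Improved estimates along the generators}
\begin{lemma}\label{lem:etab}
We have $\norm{\etab}_{L^\infty_xL^2_v}\les\eps$.
\end{lemma}

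\begin{proof}
Define $\Phi=(\phi,\psi)$ by
\[
L\phi=\rho,\qquad L\psi=\sigma,\qquad \Phi|_{S_1}=(\Dd^*)^{-1}\betabc .
\]
We claim that $\NN(\Phi)\les\eps$. On $S_1$, \eqref{eq:codb} and \eqref{eq:L4} give $\norm{\betabc-\Div\chibh}_{L^2(S)}\les\eps$. So $\norm{\Phi}_{H^{1/2}(S)}\les\eps$ by Lemma \ref{lem:hodge} and \eqref{eq:id2}. By \eqref{eq:R} and \eqref{eq:transport}, also $\norm{(\Phi,L\Phi)}_2\les\eps$.

It remains to bound $\nabla\Phi$. By \eqref{eq:comm},
\[
\nabla_T\Dd^*\Phi=\Om^{-1}(-\nabla\rho+\dual\nabla\sigma)-\tfrac12\tr k\,\Dd^*\Phi+O(a|R|+a|\nabla\Phi|).
\]
Compare this with \eqref{eq:betabc}. The difference $W=\Dd^*\Phi-\betabc$ vanishes on $S_1$ and satisfies
\[
|\nabla_TW|\les|W|+|\betabc|+|R|+ab+a|\nabla\Phi| .
\]
By \eqref{eq:id2}, \eqref{eq:transport}, \eqref{eq:R} and \eqref{eq:err},
\[
\norm{\nabla\Phi}_2\les\norm{\betabc}_2+\norm{W}_2\les\eps+\sqrt\eps\,\norm{\nabla\Phi}_2 .
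\]
Absorbing the last term proves the claim.

Now decompose $2\nabla\etab=\nabla\hot\etab+(\Div\etab)\gamma+(\Curl\etab)\omega$. By \eqref{eq:chibh}, \eqref{eq:divetab} and \eqref{eq:curl},
\[
\nabla\etab=\nabla_LP+E,\qquad P=\tfrac12(\chibh-\phi\gamma-\psi\omega),\qquad |E|\les|\chih|+|\chibh|+|\rhom|+a\ab .
\]
The claim and Lemma \ref{lem:chi} give $\NN(P)\les\eps$. Lemma \ref{lem:chi}, \eqref{eq:L4}, \eqref{eq:R} and \eqref{eq:err} give $\norm{E}_{L^4_xL^2_v}\les\eps$. Since $\NN(\etab)\les\eps$, Lemma \ref{lem:trace} gives the result.
\end{proof}

We can now integrate \eqref{eq:Ups} along each generator:
\[
\norm{\Ups}_\infty\les\norm{\etab}_{L^\infty_xL^2_v}+\norm{\zeta'}_{L^\infty_xL^2_s}\les\eps .
\]
Then \eqref{eq:compare} and \eqref{eq:hyp} give $\norm{(\chih,\zeta)}_{L^\infty_xL^2_v}\les\eps$. Together with \eqref{eq:R} and Lemmas \ref{lem:mu}--\ref{lem:etab}, this proves that $\delta(v^*)+\RR(v^*)\les\eps$.

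\subsection{Uniform weak regularity}\label{sec:Psi}
The bound on $\OO(v^*)$ gives all the conditions of Definition \ref{def:weak} except \eqref{eq:Psi}. For a $1$-form $\xi$, put $[\xi]_{ABC}=\gamma_{AB}\xi_C-\gamma_{BC}\xi_A$. In two dimensions,
\[
\nabla_A\chi_{BC}-\nabla_C\chi_{BA}=[\Div\chih-\tfrac12\nabla\tr\chi]_{ABC}.
\]
By \eqref{eq:cod} and \eqref{eq:zeta}, the right-hand side of the equation in \eqref{eq:Psi} is therefore $\nabla_L[\zeta]+O(a+a^2)$. Solve that equation with $\Psi=[\zeta]$ on $S_1$. Then $\norm{\Psi-[\zeta]}_\infty\les\eps$, and so $\norm{\Psi}_{L^4_xL^\infty_v}\les\eps$ by \eqref{eq:L4}. Proposition \ref{prop:low} is proved. \qed

\section{Local existence and higher regularity}\label{sec:ode}

We prove Proposition \ref{prop:ode}. The argument is qualitative, and constants may depend on the smooth spacetime. Identify $S$ with the unit sphere by a diffeomorphism, and let $\partial$ denote the round covariant derivative.

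\subsection{An ordinary differential equation}
The graph $\{s=f(x)\}$ has the metric $\gamma_f(x)=\gamma'(f(x),x)$. By \eqref{eq:compare} with $\Ups=df$, its quantities $\Lb,\chi,\zeta,\rho$ are smooth functions of $(x,f,\partial f)$. Hence $\chib$ and $\Div\zeta$ are affine in $\partial^2f$, and
\[
Q(f):=\rhoc-\Div\zeta=q_0(x,f,\partial f)+q_1(x,f,\partial f)\cdot\partial^2f
\]
with smooth $q_0,q_1$. Extend $\gamma',q_0,q_1$ smoothly to all $s\in\mathbb R$, keeping $\gamma'$ positive definite.

Let $\mathcal X=W^{2,4}(S)$, a Banach algebra embedded in $C^1(S)$. For $f\in\mathcal X$ the metric $\gamma_f$ is $C^1$. By the $L^p$ theory of elliptic equations \cite[Chapter 9]{GT}, the map
\[
\mathcal X\times\mathbb R\to L^4(S)\times\mathbb R,\qquad (u,\lambda)\mapsto\Big(\Delta_{\gamma_f}u+\lambda,\ \int_Su\,d\mathrm{vol}_{\gamma_f}\Big)
\]
is an isomorphism. Let $u(f)$ be the first component of the preimage of $(Q(f),0)$; the second component is the mean of $Q(f)$, which is $\rhom$. Since $\partial_vs=\Om^{-1}$, a family of graphs $s=f(v,x)$ in $\HH$ satisfies \eqref{eq:can} and starts at $S$ exactly when
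\begin{equation}\label{eq:ode}
\partial_vf=e^{-u(f)},\qquad f(1)=1 .
\end{equation}
In that case $\log\Om=u(f)$.

The coefficients of $\Delta_{\gamma_f}$ and of $Q(f)$ are smooth functions of $(x,f,\partial f)$, so they depend smoothly on $f\in\mathcal X$ with values in $C^0(S)$. Inversion of isomorphisms is smooth, and so is the exponential on $\mathcal X$. Thus $f\mapsto e^{-u(f)}$ is a smooth vector field on $\mathcal X$, and \eqref{eq:ode} has a unique maximal solution on some interval $[1,v_+)$.

\subsection{Smoothness}
For $U\in SO(3)$, the function $f_U(v,x)=f(v,Ux)$ solves \eqref{eq:ode} on $[1,v_+)$ with $\gamma',q_0,q_1$ replaced by their pullbacks under $U$. Its initial value is still $1$. By the argument just given, the corresponding vector field is smooth on $SO(3)\times\mathcal X$. Solutions of ordinary differential equations depend smoothly on parameters, so $(v,U)\mapsto f_U(v)\in\mathcal X$ is smooth.

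Evaluating at a point $x_0$ shows that $(v,U)\mapsto f(v,Ux_0)$ is smooth. The map $U\mapsto Ux_0$ is a surjective submersion, so $f$ is smooth on $[1,v_+)\times S$. Since $\partial_vf>0$, the graphs form a smooth canonical foliation as long as $f\le5/2$.

\subsection{Continuation}
Under the hypotheses of the second assertion, $f$, $\partial f$ and $u(f)$ are bounded on $[1,V)$. The metrics $\gamma_f$ are then uniformly positive and uniformly Lipschitz. Since $Q$ is affine in $\partial^2f$, the $W^{2,4}$ estimate \cite[Theorem 9.11]{GT} gives
\[
\norm{u}_{\mathcal X}\les\norm{Q(f)}_{L^4}+\norm{u}_{L^4}\les1+\norm{f}_{\mathcal X}.
\]
The Gagliardo--Nirenberg inequality $\norm{\partial u}_{L^8}^2\les\norm{u}_{L^\infty}\norm{u}_{\mathcal X}$ then yields
\[
\norm{\partial_vf}_{\mathcal X}=\norm{e^{-u}}_{\mathcal X}\les1+\norm{f}_{\mathcal X}.
\]
By Gr\"onwall's inequality, $f$ and $\partial_vf$ are bounded in $\mathcal X$. So $f(v)$ converges in $\mathcal X$ as $v\to V$, and therefore $v_+>V$. Since $f(V)\le9/4$, the graphs remain in $\HH$ for $v$ slightly larger than $V$. Proposition \ref{prop:ode} is proved. \qed

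\end{document}
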